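\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}^{n+1}_p}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Vitushkin's conjecture for Lipschitz caloric functions]{Vitushkin's conjecture for Lipschitz caloric functions}
\author{Claude}
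\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Vitushkin's conjecture for the heat equation. Let $E\subset\R^{n+1}$ be a compact set of finite $(n+1)$-dimensional parabolic Hausdorff measure whose tangent measures, at almost every point, are neither zero nor invariant under spatial translations. Then $E$ is removable for Lipschitz caloric functions if and only if it meets every regular Lip$(1,1/2)$ graph in a null set. We show that neither restriction on the tangent measures can be omitted. The proof of removability rests on the maximum principle and uses no singular integral estimates.
\end{abstract}

\maketitle

\section{Introduction}

Vitushkin's conjecture asserts that a compact planar set of finite length is removable for bounded analytic functions precisely when it is purely unrectifiable. It was proved by Mattila, Melnikov and Verdera \cite{MMV} for Ahlfors regular sets and by David \cite{Da} in general. The corresponding theorem for Lipschitz harmonic functions is due to David and Mattila \cite{DM} in the plane and to Nazarov, Tolsa and Volberg \cite{NToV1}, \cite{NToV2} in higher dimensions. These proofs have two stages. A $Tb$ theorem converts one non-trivial solution into the $L^2$ boundedness of the Cauchy or Riesz transform on a piece of the set, and rectifiability is then extracted from this boundedness.

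This paper concerns the same problem for the heat equation, which was posed by Mateu, Prat and Tolsa \cite{MPT}. As they point out, the first stage breaks down here. The gradient of the heat kernel is not antisymmetric, so a Lipschitz solution provides a test function for the singular integral but none for its adjoint.

Let us fix the terminology. Points of $\R^{n+1}$, $n\ge1$, are written $z=(x,t)$, and
$$|z|_p=\max(|x|,|t|^{1/2}),\qquad \delta_rz=(rx,r^2t).$$
Balls, distances, Lipschitz conditions, BMO and the Hausdorff measure $\HH$ always refer to this metric. The operators $\nabla$ and $\Delta$ act on $x$, $\Theta=\Delta-\partial_t$, and $W$ is the heat kernel. A \emph{Lipschitz graph} (or Lip$(1,1/2)$ graph) is a set which, after an orthogonal change of the space variables, has the form $\{x_n=\psi(y)\}$, where $y=(x_1,\dots,x_{n-1},t)$ and $\psi$ is Lipschitz. It is \emph{regular} if $\partial_t^{1/2}\psi\in BMO$. A set is \emph{purely unrectifiable} if it meets every regular graph in an $\HH$-null set.

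Following \cite{MPT}, a compact set $E$ is \emph{Lipschitz caloric removable} if every function $u$ with $\nabla u\in L^\infty$ and $\partial_t^{1/2}u\in BMO$ in an open set $\Omega$ that is caloric in $\Omega\setminus E$ is caloric in $\Omega$. By \cite[Theorem 5.3]{MPT}, this means that $\gamma_\Theta(E)=0$. Here $\gamma_\Theta(E)$ is the supremum of $|\langle\nu,1\rangle|$ over the distributions $\nu$ on $E$ with $\|\nabla W*\nu\|_\infty\le1$ and $\|\partial_t^{1/2}W*\nu\|_{BMO}\le1$. A second capacity $\wt\gamma_{\Theta,+}(E)$ is the supremum of $\mu(E)$ over the positive measures on $E$ with $\mu(B(z,r))\le r^{n+1}$ for which the convolutions of $\mu$ with $\nabla W(z)$ and with $\nabla W(-z)$ are both bounded by $1$.

Three questions are raised in \cite[Section 1]{MPT}. Is removability equivalent to pure unrectifiability, as in the theorems above? Do $\gamma_\Theta$ and $\wt\gamma_{\Theta,+}$ have the same null sets? Do the heat equation and its adjoint have the same removable sets?

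Call a measure \emph{stratified} if it is invariant under all spatial translations. The zero measure counts as stratified. Let $\HH(E)<\infty$ and $\sigma=\HH|_E$. The tangent measures of $E$ at $z$ are the weak limits of $r_j^{-n-1}\sigma(z+\delta_{r_j}\,\cdot\,)$ with $r_j\to0$. We say that $E$ is \emph{non-stratified} if, at $\sigma$-almost every point, no tangent measure is stratified. Equivalently, at almost every point
\begin{itemize}
\item[(H1)] $\liminf_{r\to0}r^{-n-1}\sigma(B(z,r))>0$, and
\item[(H2)] no non-zero tangent measure has the form $dx\otimes m(dt)$.
\end{itemize}
For such sets we answer the three questions affirmatively.

\begin{theorem}\label{main}
Let $E\subset\R^{n+1}$ be a non-stratified compact set with $\HH(E)<\infty$. The following are equivalent:
\begin{itemize}
\item[(a)] $E$ is Lipschitz caloric removable.
\item[(b)] $E$ is purely unrectifiable.
\item[(c)] $E$ is Lipschitz removable for the adjoint heat equation.
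\item[(d)] $\wt\gamma_{\Theta,+}(E)=0$.
\item[(e)] For every open set $\Omega$, each Lipschitz function in $\Omega$ which is caloric in $\Omega\setminus E$ is caloric in $\Omega$.
\end{itemize}
\end{theorem}

A special case is the parabolic counterpart of Denjoy's conjecture.

\begin{corollary}\label{denjoy}
A compact subset of a Lipschitz graph, with any Lipschitz constant, is Lipschitz caloric removable if and only if it is purely unrectifiable.
\end{corollary}

Unlike in the harmonic case, the conjecture fails if either half of the hypothesis is dropped.

\begin{theorem}\label{sharp}
For every $n\ge1$ there are compact, purely unrectifiable, non-removable sets $E_1,E_2\subset\R^{n+1}$ of positive and finite measure $\HH$ such that $E_1$ satisfies {\rm(H1)} and $E_2$ satisfies {\rm(H2)} at every point.
\end{theorem}

Theorem \ref{main} comes from a structure theorem in which nothing is assumed about the singular set. For a Lipschitz function $u$ put
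$$u_{z,r}(w)=\frac{u(z+\delta_rw)-u(z)}r .$$
A \emph{blow-up} of $u$ at $z$ is a locally uniform limit of $u_{z,r_j}$ with $r_j\to0$. A function is \emph{stratified} if it has the form $p\cdot x+g(t)$ with $p\in\R^n$.

\begin{theorem}\label{structure}
Let $u$ be Lipschitz in an open subset of $\R^{n+1}$, and suppose that $\nu=\Theta u$ is a signed Radon measure. Let $A$ be the set of points at which $u$ has no stratified blow-up. Then $|\nu|$-almost all of $A$ is covered by countably many regular Lipschitz graphs.
\end{theorem}

For functions independent of $t$, this gives a proof without $Tb$ theorems of the positive lower density case of the removability theorems in \cite{DM} and \cite{NToV2}. Our results are qualitative, and we do not describe the removable sets that fail (H1) or (H2).

The closest earlier results are the following. In \cite{MPT} it is shown that pieces of regular graphs are not removable and that a particular self-similar Cantor set is removable. Hern\'andez \cite{He} studied Cantor sets for fractional heat operators. Hoffman and Jaye \cite{HJ} found that product measures $dx\otimes m(dt)$ obstruct the parabolic David--Semmes theorem. They proved that theorem when \emph{all} spatially odd singular integrals are bounded and such products are excluded by a Carleson condition. Condition (H2) is a qualitative version of theirs, and $E_1$ is essentially their example. Hoffman \cite{Hf} proved that a Lipschitz graph with small constant is regular if the single operator with kernel $\nabla W$ is bounded in $L^2$ on it. Hoffman, Hyde and Mourgoglou \cite{HHM} extended this to Ahlfors regular sets which are well approximated by unions of vertical planes. These three papers assume $L^2$ boundedness, and hence control of the adjoint, so they do not yield removability. As far as we know, Corollary \ref{denjoy} is new even for graphs with small constant.

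The paper is organized as follows. Section \ref{sec-prelim} collects auxiliary estimates. In Section \ref{sec-blow} we maximize $|\nabla v|$ over all blow-ups $v$ of $u$ at a typical point. After adding a linear function, all the blow-ups become monotone in $x_n$, and the strong maximum principle produces one which vanishes below a Lipschitz graph. In Section \ref{sec-graph} we go back to $u$ and build a Lipschitz graph below which the gradient stays almost extremal. Above this graph $u$ resembles a Green function, and in Section \ref{sec-regular} we deduce that the graph is regular. In Section \ref{sec-big} we show that it carries a positive part of $|\nu|$, which proves Theorem \ref{structure}. Theorem \ref{main} is proved in Section \ref{sec-rem} and Theorem \ref{sharp} in Section \ref{sec-ex}.

Several ingredients have well-known ancestors. The invariance of the family of blow-ups, and the idea of working where a derivative is almost maximal, go back to Preiss \cite{Pr1}, \cite{Pr2}. The maximum principle is central, in a different way, in \cite{ENV} and \cite{NToV1}. Our change of variables is that of Dahlberg, Kenig and Stein, as used in \cite{HL}. Section \ref{sec-regular} is a perturbed form of the Green function argument of Bortz, Hofmann, Martell and Nystr\"om \cite{BHMN}. Lemma \ref{log} replaces the $A_\infty$ theorem of Lewis and Murray \cite{LM} and uses a weight in the spirit of Kenig and Pipher \cite{KP}.

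We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$. We often write $z=(y,x_n)$. Balls in the $y$ variable are denoted by $B'(y,r)$, and $e$ is the unit vector of the $x_n$ axis. The subscripts $t$, $\lambda$, $n$ and $i$ (with $1\le i<n$) denote partial derivatives. In the order $|\alpha|$ of a multi-index, derivatives in $t$ count twice.

\section{Some preliminary estimates}\label{sec-prelim}

A \emph{scale function} is a positive smooth Lipschitz function $s$ on an open set such that $|\partial^\alpha s|\lesssim s^{1-|\alpha|}$ for all $\alpha$. By a Whitney partition of unity, every non-negative Lipschitz function is comparable to a scale function on the set where it is positive.

We need a mollifier that reproduces caloric functions. Fix $\chi\in C_c^\infty(B(0,1))$ equal to $1$ near the origin. Then $\Theta(\chi W)$ is minus the Dirac mass plus a function $\phi\in C_c^\infty(B(0,1))$ of integral $1$. With $\phi_r=r^{-n-2}\phi\circ\delta_{1/r}$ and $\chi_r=\chi\circ\delta_{1/r}$ we have
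\begin{equation}\label{repro}
\phi_r*V=V+(\chi_rW)*\Theta V .
\end{equation}

\begin{lemma}\label{smooth}
Let $V$ be Lipschitz, let $\nu=\Theta V$ be a measure, and let $s$ be a scale function with $\Lip(s)\le1/2$. Put
$$V^s(z)=(\phi_{s(z)}*V)(z),\qquad m(z)=s(z)^{-n-1}|\nu|(B(z,s(z))).$$
Then $V^s$ is Lipschitz, $|V^s-V|\le C(n)\Lip(V)\,s$, $|\partial^\alpha V^s|\lesssim s^{1-|\alpha|}$ for $|\alpha|\ge1$, and
\begin{equation}\label{dust}
|\nabla V^s-\phi_s*\nabla V|+s|\Theta V^s|+s^2|\nabla\Theta V^s|\lesssim m .
\end{equation}
Moreover, $\int_G m\,dz/s\lesssim|\nu|\big(\bigcup_{z\in G}B(z,s(z))\big)$ for every Borel set $G$.
\end{lemma}

\begin{proof}
The first assertions follow by differentiating the kernel. We have $\Theta(\phi_r*V)=\phi_r*\nu$ and, by \eqref{repro}, $\partial_r(\phi_r*V)=(W\partial_r\chi_r)*\nu$. Both kernels are smooth and supported in $B(0,r)$, with sizes $r^{-n-2}$ and $r^{-n-1}$. By the chain rule, each term on the left of \eqref{dust} involves only these two convolutions and their derivatives. This gives \eqref{dust}. The last assertion follows from Fubini's theorem, since $s\approx s(z)$ on $B(z,s(z))$.
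\end{proof}

Next let $P_\lambda$ be convolution in $y$ with the $L^1$ normalized parabolic dilate, at scale $\gamma\lambda$, of a fixed non-negative bump function. We assume that the bump is supported in $B'(0,1)$, is even in the space variables and has integral $1$. The number $\gamma\in(0,1]$ will be chosen later. For a Lipschitz function $h(y)$,
$$|P_\lambda h-h|\le\gamma\lambda\Lip(h),\qquad|\partial_\lambda P_\lambda h|\le C(n)\gamma\Lip(h).$$
Taking derivatives in the variables $(y,\lambda)$, define
$$S_h(y,\lambda)=|\partial_\lambda P_\lambda h|+\sum_{|\alpha|=2,3}\lambda^{|\alpha|-1}|\partial^\alpha P_\lambda h|\lesssim\Lip(h).$$
Writing $y+s$ for the translate of $y$ by $s$ in time, set
$$[h](y_0,r)=\frac1{r^{n+1}}\int_{B'(y_0,r)}\int_{|s|<r^2}\frac{|h(y+s)-h(y)|^2}{s^2}\,ds\,dy .$$

\begin{lemma}\label{LP}
For every Lipschitz function $h$,
$$\frac1{r^{n+1}}\int_{B'(y_0,r)}\int_0^rS_h^2\,\frac{d\lambda}\lambda\,dy\lesssim\Lip(h)^2+[h](y_0,4r).$$
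If $[h]$ is bounded, then $\partial_t^{1/2}h\in BMO$.
\end{lemma}

\begin{proof}
Let $k$ be the product of $h-h(y_0)$ with a standard cutoff equal to $1$ on $B'(y_0,2r)$ and supported in $B'(y_0,3r)$. Since $\|\partial_t^{1/2}k\|_2^2=c\iint|k(y+s)-k(y)|^2s^{-2}\,ds\,dy$, we have
$$\|\nabla k\|_2^2+\|\partial_t^{1/2}k\|_2^2\lesssim r^{n+1}\big(\Lip(h)^2+[h](y_0,4r)\big).$$
Each term of $S_k$ is $\lambda^{-1}$ times the modulus of the convolution of $k$ with a dilate of a test function $Q$ that annihilates the affine functions of the space variables. Thus $|\widehat Q(\xi,\omega)|\lesssim\min(|\xi|^2+|\omega|,1)$, and the first claim follows from Plancherel's theorem. For the second, note that $h-h(y_0)-k$ is Lipschitz and vanishes on $B'(y_0,2r)$. Hence its half derivative in time has oscillation at most $C\Lip(h)$ on $B'(y_0,r)$.
\end{proof}

\begin{lemma}\label{trace}
Let $D(y)$ be a scale function and let $h$ be smooth, with $|h_t|\le K/D$. Let $\Phi(y,\lambda)$ be smooth for $\lambda\ge D(y)$ and satisfy $|\Phi-h|\le K\lambda$ there. Then
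$$[h](y_0,r)\le C_K+\frac C{r^{n+1}}\int_{B'(y_0,2r)}\int_{D(y)\le\lambda\le r}\big(|\Phi_\lambda|^2+\lambda^2|\Phi_t|^2\big)\frac{d\lambda}\lambda\,dy,$$
where $C$ is an absolute constant and $C_K$ depends on $K$ and on the constants of the scale function $D$.
\end{lemma}

\begin{proof}
Let $\Psi=h+\vartheta(\lambda/D)(\Phi-h)$, where $\vartheta$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Then
$$|\Psi_\lambda|+\lambda|\Psi_t|\le\big(|\Phi_\lambda|+\lambda|\Phi_t|\big)1_{\{\lambda\ge D\}}+C_K\frac\lambda D\,1_{\{\lambda\le2D\}} .$$
Let $s=\pm\lambda^2$ with $\lambda<r$, and let $\|\cdot\|$ be the norm of $L^2(B'(y_0,2r))$. Since $\Psi(\cdot,0)=h$,
$$\|h(\cdot+s)-h\|_{L^2(B'(y_0,r))}\le2\int_0^\lambda\|\Psi_\lambda(\cdot,\lambda')\|\,d\lambda'+\lambda^2\|\Psi_t(\cdot,\lambda)\| .$$
Square this, integrate against $d\lambda/\lambda^3$ and apply Hardy's inequality.
\end{proof}

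Finally, let $\psi$ be Lipschitz and let $\gamma$ be so small that $|\partial_\lambda P_\lambda\psi|\le1/2$. In $\Omega^\pm=\{\pm(x_n-\psi(y))>0\}$ define $\rho(z)>0$ by
$$x_n=P_\rho\psi(y)\pm\rho .$$
Then $\rho$ is a scale function, $\frac12\rho\le|x_n-\psi|\le\frac32\rho$, $\pm\rho_n\approx1$ and $dz\approx dy\,d\rho$. We regard functions of $(y,\lambda)$ as functions on $\Omega^\pm$ by setting $\lambda=\rho$. In particular, we put $\hat h(z)=P_{\rho(z)}h(y)$, so that $\pm\rho=x_n-\hat\psi$. The chain rule gives
\begin{equation}\label{chain}
|\hat h_n|+\sum_{|\alpha|=2,3}\rho^{|\alpha|-1}|\partial^\alpha\hat h|\lesssim S_h,\qquad\sum_{|\alpha|=2,3}\rho^{|\alpha|-1}|\partial^\alpha\rho|\lesssim S_\psi .
\end{equation}
If $\partial$ is $\partial_t$ or $\partial_i$ and $a$ has compact support, integration by parts in $\Omega^\pm$ yields
\begin{equation}\label{jac}
\int a\,(\rho_n\,\partial k-\partial\rho\,k_n)\,dz=-\int\rho\,(a_n\,\partial k-\partial a\,k_n)\,dz .
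\end{equation}
If all the functions are smooth up to the graph, then $a$ need not vanish there, because $\rho$ does.

\begin{lemma}\label{parts}
For $b\in C_c^1(\Omega^\pm)$ and $h$ Lipschitz,
$$\Big|\int b\,\hat h_t\,dz\Big|+\Big|\int b\,\Delta\hat h\,dz\Big|\lesssim\int\big(\rho|\nabla b|+\rho^2|b_t|+|b|S_\psi\big)S_h\,\frac{dz}\rho .$$
\end{lemma}

\begin{proof}
Let $a=b/\rho_n$. By \eqref{jac} and one more integration by parts,
\begin{align*}
\int b\,\hat h_t&=\int a\rho_t\hat h_n-\int\rho\,(a_n\hat h_t-a_t\hat h_n),\\
\int b\,\hat h_{ii}&=-\int(a\rho_i)_i\,\hat h_n-\int\rho\,(a_n\hat h_{ii}-a_i\hat h_{in}).
\end{align*}
Also $\int b\,\hat h_{nn}=-\int b_n\hat h_n$. Every term on the right is estimated by \eqref{chain}.
\end{proof}

\section{Blow-ups with extremal gradient}\label{sec-blow}

Let $u,\nu,A$ be as in Theorem \ref{structure}. We extend $u$ to a Lipschitz function on $\R^{n+1}$. The goal of this section is the following result.

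\begin{proposition}\label{setup}
Let $A_0\subset A$ be a Borel set with $|\nu|(A_0)>0$. After multiplying $u$ by a non-zero constant and making an orthogonal change of the space variables, there are a compact set $F\subset A_0$, a point $z_0\in F$, radii $r_j\to0$ and constants $0<c_0\le1\le\Lambda,C_0$ with the following properties. Put
$$V_j=u_{z_0,r_j}+x_n,\qquad\nu_j=\Theta V_j,\qquad F_j=\delta_{1/r_j}(F-z_0).$$
The functions $V_j$ are $\Lambda$-Lipschitz and, for every fixed $M$:
\begin{itemize}
\item[(i)] $V_j$ converges locally uniformly to a function which vanishes below the graph $\Gamma_\infty$ of a $(\Lambda/c_0)$-Lipschitz function $\psi_\infty$ with $\psi_\infty(0)=0$. The sets $F_j$ converge locally, in the Hausdorff sense, to a closed set which contains $\Gamma_\infty$ and has no point below it.
\item[(ii)] $|\nu_j|(B(0,M)\setminus F_j)\to0$.
\item[(iii)] For $j$ large, $z\in F_j\cap B(0,M)$ and $0<r\le M$,
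$$c_0r^{n+1}\le|\nu_j|(B(z,r))\le C_0r^{n+1},\qquad V_j(z+re)-V_j(z)\ge c_0r .$$
\item[(iv)] If $j_k\to\infty$, $z_k\in F_{j_k}\cap B(0,M)$ and $0<s_k\le M$, then every limit $V$ of $(V_{j_k})_{z_k,s_k}$ satisfies $|\nabla V|^2\le2\,\partial_nV$ a.e.
\end{itemize}
\end{proposition}

The functions vanishing at $0$ with Lipschitz constant at most $\Lip(u)$ form a compact metric space under locally uniform convergence. The set $\TT(z)$ of blow-ups of $u$ at $z$ is a compact subset of this space, invariant under $v\mapsto v_{0,r}$. It is the Hausdorff limit, as $k\to\infty$, of
$$\TT_k(z)=\overline{\{u_{z,r}:0<r\le1/k\}} .$$
Each $\TT_k$ is a pointwise limit of continuous maps into the space of compact sets. So $\TT_k$ and $\TT$ are Borel maps, and $A$ is a Borel set. We write $\Sigma_v=\supp\Theta v$. The Lebesgue differentiation theorem holds for parabolic balls and arbitrary Radon measures, by the Besicovitch theorem of \cite{It}.

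\begin{lemma}\label{family}
After replacing $u$ by $-u$ if necessary, there are a compact set $F\subset A_0$ and a point $z_0\in F$ such that, with $\TT=\TT(z_0)$:
\begin{itemize}
\item[(a)] $|\nu|(B(z,r))\le C_0r^{n+1}$ for all $z\in F$ and all $r\le r_0$, for some $C_0,r_0>0$. Also $|\nu|(B(z_0,r)\setminus F)=o(r^{n+1})$.
\item[(b)] $\dist(u_{z,r},\TT)\to0$ as $z\to z_0$ in $F$ and $r\to0$.
\item[(c)] Every $v\in\TT$ satisfies $\Theta v\ge0$, and $v_{w,r}\in\TT$ if and only if $w\in\Sigma_v$. In particular $0\in\Sigma_v$.
\item[(d)] If $u_{z_0,r_j}\to v$, then $\delta_{1/r_j}(F-z_0)$ converges locally to $\Sigma_v$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\nu\ge0$ on $A_0$. At almost every $z\in A_0$ we have $\nu^-(B(z,r))=o(|\nu|(B(z,r)))$. Since $u$ is Lipschitz, the integral against $\nu$ of a standard bump function adapted to $B(z,2r)$ is $O(r^{n+1})$. Hence, for $r$ small,
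$$|\nu|(B(z,r))\le Cr^{n+1}+2^{-n-2}|\nu|(B(z,2r)).$$
Iterating, we get $\limsup_{r\to0}r^{-n-1}|\nu|(B(z,r))\le2C$.

By the theorems of Egorov and Lusin, there is a compact set $F\subset A_0$ of positive measure on which the growth bound is uniform, $\TT_k\to\TT$ uniformly, and $z\mapsto\TT(z)$ is continuous. Let $z_0$ be a density point of $F$ for $|\nu|$. Then (a) and (b) hold.

Let $v=\lim u_{z_0,r_j}$ and $F_j=\delta_{1/r_j}(F-z_0)$. By (a), $\Theta v$ is a weak limit of positive measures carried by the sets $F_j$. So $\Theta v\ge0$, and each $w\in\Sigma_v$ is a limit of points $w_j\in F_j$. If $w$ is any cluster point of such a sequence, then $v_{w,r}\in\TT$ for all $r$, by (b). If instead $w\notin\Sigma_v$, then $v_{w,r}$ tends to a linear function of $x$ as $r\to0$. Since $z_0\in A$, this limit is not in $\TT$, and so no $v_{w,r}$ is. This proves (c) and (d).
\end{proof}

Let $\varphi\ge0$ be a test function supported in $B(0,1)$ with $\varphi(0)>0$. The function $v\mapsto\langle\Theta v,\varphi\rangle$ is continuous and positive on $\TT$, so
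\begin{equation}\label{lower}
\inf_{v\in\TT}\langle\Theta v,\varphi\rangle>0 .
\end{equation}
By (c), it follows that $\Theta v(B(w,r))\gtrsim r^{n+1}$ for $w\in\Sigma_v$. In particular $\Sigma_v$ is Lebesgue null. Thus
$$R:=\sup\{|\nabla v(w)|:v\in\TT,\ w\notin\Sigma_v\}=\sup_{v\in\TT}\|\nabla v\|_\infty ,$$
and $R>0$ because $\TT$ contains no stratified function.

The first supremum is attained. Indeed, take a maximizing sequence $(v_k,w_k)$. Rescaling about a point of $\Sigma_{v_k}$ nearest to $w_k$, we may assume that $|w_k|_p=\dist(w_k,\Sigma_{v_k})=1$. Interior estimates then allow us to pass to the limit.

We normalize so that $R=1$ and the extremal gradient is $-e$, and we set $\VV=\{v+x_n:v\in\TT\}$. This compact family contains no stratified function, satisfies (c), and consists of $\Lambda$-Lipschitz functions with $\Lambda=1+\Lip(u)$. Every $V\in\VV$ satisfies $|\nabla V-e|\le1$, that is,
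\begin{equation}\label{mono}
|\nabla V|^2\le2\,\partial_nV\quad\text{a.e.}
\end{equation}
In particular $V$ is non-decreasing in $x_n$. Moreover, some $V\in\VV$ has $\partial_nV=0$ at a point outside $\Sigma_V$.

\begin{lemma}\label{tube}
Let $V\in\VV$, $w=(x_0,t_0)\notin\Sigma_V$ and $\partial_nV(w)=0$. Then, for some $r>0$, $V$ is constant on the closure of $\bigcup_{s\ge0}(O-se)$, where $O=\{|x-x_0|<r\}\times(t_0-r^2,t_0)$.
\end{lemma}

\begin{proof}
Choose $r$ so that $\overline O$ misses $\Sigma_V$. The non-negative caloric function $\partial_nV$ vanishes on $O$, by the strong minimum principle. By \eqref{mono}, $\nabla V=0$ in $O$, and so $V_t=\Delta V=0$ there. Thus $V=V(w)$ in $O$. By monotonicity, $V\le V(w)$ in $\bigcup_{s\ge0}(O-se)$, which is the product of a connected open set and a time interval. Since $V$ is subcaloric, the strong maximum principle finishes the proof.
\end{proof}

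\begin{lemma}\label{nondeg}
There is $c_0>0$ such that $V(w+re)-V(w)\ge2c_0r$ for all $V\in\VV$, $w\in\Sigma_V$ and $r>0$.
\end{lemma}

\begin{proof}
First we show that no $V\in\VV$ vanishes on the line $\R e$. Otherwise $|V(y,x_n)|\le\Lambda|y|_p$, and $V(\cdot+se)$ converges monotonically and locally uniformly, as $s\to\pm\infty$, to functions $V^\pm$ independent of $x_n$. These satisfy \eqref{mono}, so they depend only on $t$. If $w\in\supp\Theta V^\pm$, then $w$ is a limit of points in the supports of the measures $\Theta V(\cdot+se)$. Hence $(V^\pm)_{w,1}\in\VV$, which is impossible because this function is stratified. Therefore $V^\pm$ are constant, and so they vanish. As $V^-\le V\le V^+$, we get $V=0$, which is also stratified. This is a contradiction.

By blowing up, we deduce that no $V\in\VV$ is constant on a segment parallel to $e$ with an interior point in $\Sigma_V$.

Suppose now that $V\in\VV$ and $V(e)=0$. Then $V=0$ on $[0,e]$, so $e/2\notin\Sigma_V$ and $\partial_nV(e/2)=0$. By Lemma \ref{tube}, $V$ vanishes on $\{se:s\le1/2\}$. This ray has $0\in\Sigma_V$ as an interior point, a contradiction. So $V(e)>0$ for all $V\in\VV$. The lemma follows from the compactness and the invariance of $\VV$.
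\end{proof}

\begin{proof}[Proof of Proposition \ref{setup}]
Take $V\in\VV$ and $w\notin\Sigma_V$ with $\partial_nV(w)=0$, and let $O$ be given by Lemma \ref{tube}. For $y$ in the projection of $O$, put
$$\psi(y)=\max\{x_n:V(y,x_n)=V(w)\}.$$
This is finite because $V(y,x_n)\ge2c_0x_n-\Lambda|y|_p$ for $x_n>0$. We have $V=V(w)$ below the graph of $\psi$. The graph lies in $\Sigma_V$, since caloric functions are analytic in $x$. If $\psi(y')>\psi(y)$, Lemma \ref{nondeg} gives
$$2c_0\big(\psi(y')-\psi(y)\big)\le V(y,\psi(y'))-V(y',\psi(y'))\le\Lambda|y-y'|_p .$$
Blowing up at a point of the graph, we obtain $V_\infty\in\VV$ which vanishes below an entire $(\Lambda/c_0)$-Lipschitz graph $\Gamma_\infty$ through $0$. By Lemma \ref{family}(c) and the compactness of $\VV$, we have $\Gamma_\infty\subset\Sigma_{V_\infty}$.

Choose $r_j\to0$ with $u_{z_0,r_j}+x_n\to V_\infty$. Then (i) follows from Lemma \ref{family}(d). Property (ii) and the upper bound in (iii) follow from Lemma \ref{family}(a). The remaining assertions follow from Lemma \ref{family}(b), together with \eqref{lower}, Lemma \ref{nondeg} and \eqref{mono}, after decreasing $c_0$.
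\end{proof}

\section{Construction of a Lipschitz graph}\label{sec-graph}

In Sections \ref{sec-graph} to \ref{sec-big} we fix a large $j$ and write $V,\nu,F$ for $V_j,\nu_j,F_j$. The constants $C$, $c$ and those implicit in $\lesssim$ are \emph{structural}: they depend only on $n,\Lambda,c_0,C_0$. The parameters are chosen in the following order.
\begin{itemize}
\item A small $\tau\le c_0/4$ is fixed in Section \ref{sec-regular}. Constants denoted by $C_*$ may depend on $\tau$ as well as on the structural constants.
\item A much smaller $\eta<\tau$ is fixed in Section \ref{sec-big}.
\item Then $j$ is taken large, and $\ve\in(0,1/j)$ is arbitrary.
\end{itemize}
By $o(1)$ we mean a quantity that tends to $0$ as $j\to\infty$, uniformly in $\ve$. Put
$$L=20\Lambda/c_0,\qquad M=10^7L,\qquad\WW=\{|y|_p\le10^5,\ |x_n|\le10^6L\}.$$
All our estimates take place in $\WW$. All points and radii will be bounded independently of $j$, so Proposition \ref{setup}(iii) is always available.

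Let $d=\dist(\cdot,F)$. Let $s\approx d$ be a scale function on the complement of $F$, and let $U=V^s$, with $U=V$ on $F$. We take $s$ small enough that $\Lip(s)\le1/2$, $s\le d/2$ and
\begin{equation}\label{UV}
|U-V|\le c_0d/4 .
\end{equation}
Let $\BB$ be the compact set of points of $\overline B(0,M)$ at which one of the following holds:
\begin{itemize}
\item[(B1)] $d\le\ve$;
\item[(B2)] $d\ge\ve$ and $U_n\ge\tau$;
\item[(B3)] $d\ge\ve$ and $|\nabla U|^2\ge2U_n+\eta$.
\end{itemize}
The largest $L$-Lipschitz function whose graph has no point of $\BB$ below it is
\begin{equation}\label{env}
\psi^0(y)=\min\{x_n'+L|y-y'|_p:(y',x_n')\in\BB\}.
\end{equation}
Every minimizer in \eqref{env} lies on the graph of $\psi^0$. By continuity, in $\WW\cap\{x_n\le\psi^0\}$ we have
\begin{equation}\label{good}
d\ge\ve,\qquad-\eta/2\le U_n\le\tau,\qquad|\nabla U|\le\beta:=\sqrt{3\tau}.
\end{equation}

\begin{lemma}\label{contact}
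{\rm(a)} $\nabla U=o(1)$ on compact sets below $\Gamma_\infty$, and $\psi^0=\psi_\infty+o(1)$ for $|y|_p\le10^5$.

{\rm(b)} If $|y|_p\le1$ and $z'=(y',x_n')$ is a minimizer in \eqref{env}, then $|y-y'|_p\le d(z')=o(1)$.

{\rm(c)} There is $\eta'>0$, independent of $j$ and $\ve$, such that for $j$ large every point $z\in\BB$ satisfying {\rm(B3)} has $|\nu|(B(z,s(z)))\ge\eta's(z)^{n+1}$.
\end{lemma}

\begin{proof}
Let $z$ range over a compact set below $\Gamma_\infty$. By Proposition \ref{setup}(i), $d(z)$ is bounded below and $V\to0$ uniformly on $B(z,s(z))$. So $\nabla U(z)=o(1)$. It follows that $\BB\subset\{x_n\ge\psi_\infty-o(1)\}$. On the other hand, $\BB$ contains $F\cap\overline B(0,M)$, and $F$ comes within $o(1)$ of every point of $\Gamma_\infty\cap\WW$. Since $L\ge2\Lip(\psi_\infty)$, this gives (a). It also gives $|y-y'|_p+d(z')=o(1)$ in (b).

Suppose that $r:=|y-y'|_p>d(z')$, and take $z\in F$ with $|z-z'|_p=d(z')$. The points $z_1=(y,x_n')$ and $z_2=z_1+Lre=(y,\psi^0(y))$ lie within $2r$ of $z$ and $z+Lre$, respectively. By Proposition \ref{setup}(iii),
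$$V(z_2)-V(z_1)\ge(c_0L-4\Lambda)\,r .$$
The segment $[z_1,z_2]$ lies in the region where \eqref{good} holds. Together with \eqref{UV}, this gives
$$V(z_2)-V(z_1)\le\tau Lr+\tfrac14c_0(L+4)\,r .$$
Hence $c_0L/2\le4\Lambda+c_0$, contrary to the choice of $L$. This proves (b).

If (c) fails, there are $j_k\to\infty$ and points $z_k$ satisfying (B3) with $m(z_k)\to0$, in the notation of Lemma \ref{smooth}. Rescale by $d(z_k)$ about a nearest point of $F_{j_k}$ and pass to a subsequence. The rescaled functions converge to some $\bar V$, the points $z_k$ to some $\bar z$, and the radii $s(z_k)$ to some $\bar s>0$. The function $\bar V$ is caloric in $B(\bar z,\bar s)$. By \eqref{dust} and \eqref{repro},
$$\nabla U(z_k)\to(\phi_{\bar s}*\nabla\bar V)(\bar z)=\nabla\bar V(\bar z).$$
So $|\nabla\bar V(\bar z)|^2\ge2\,\partial_n\bar V(\bar z)+\eta$, which contradicts Proposition \ref{setup}(iv).
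\end{proof}

We now smooth $\psi^0$ away from $F$. Let $D^0(y)=\max\big(\ve,d(y,\psi^0(y))\big)$. Let $D$ be a scale function with $K_0D^0\le D\lesssim D^0$, where $K_0\ge1$ is a large structural constant. With $\theta=c\tau$ and $c$ small, put
$$\psi(y)=P_{\theta D(y)}\psi^0(y)-L\theta D(y),\qquad z_y=(y,\psi(y)),\qquad h(y)=U(z_y).$$
For any $\gamma\le1$, the function $\psi$ is smooth, $\Lip(\psi)\le2L$ and $\psi^0-2L\theta D\le\psi\le\psi^0$. Hence $\Lip(h)\lesssim1$. For $z_y\in\WW$ we have $d(z_y)\approx D(y)$ and
\begin{equation}\label{time}
|\psi_t|+|h_t|\le C_*/D .
\end{equation}
Apply Proposition \ref{setup}(iii) at a point of $F$ nearest to $z_y$. If $K_0$ is large enough, we get, for $r\ge D(y)/2$,
\begin{equation}\label{growth}
|\nu|(B(z_y,r))\lesssim r^{n+1},\qquad V(z_y+re)-h(y)\ge c_0r/2 .
\end{equation}
We fix $\gamma$, structural, so that $|\partial_\lambda P_\lambda\psi|\le1/2$ and $\gamma\Lip(h)\le c_0/16$. From now on $\Omega^\pm$ and $\rho$ are those associated with $\psi$. Since $F\cap\overline B(0,M)$ has no point below the graph,
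\begin{equation}\label{scomp}
s\approx\rho+D\quad\text{in }\Omega^-\cap\WW .
\end{equation}
The parameter $\theta$ affects only the constant $C_*$ in \eqref{time}.

\section{The regularity of the graph}\label{sec-regular}

This section is devoted to the next estimate.

\begin{proposition}\label{regular}
If $\tau$ is small enough, then $[\psi](y_0,r)\le C_*$ for $|y_0|_p\le3$ and $r\le8$.
\end{proposition}

Let $\RR^\pm=\Omega^\pm\cap\WW\cap\{\rho\ge D\}$. In $\RR^+$ put
$$w=V^{\kappa\rho}-\hat h,$$
where $\kappa>0$ is a small structural constant. By \eqref{growth}, the choice of $\gamma$ and Lemma \ref{smooth},
\begin{equation}\label{wcomp}
w\approx\rho,\qquad|\partial^\alpha w|\lesssim\rho^{1-|\alpha|}.
\end{equation}
So $w$ is an approximate Green function. For $f=w$ in $\RR^+$ and $f=U$ in $\RR^-$, define
$$S_f=\rho|\nabla^2f|+\rho|f_t|+\rho^2|\nabla f_t| .$$
The four functions $S_w,S_U,S_h,S_\psi$ are bounded by a structural constant. For a function $S$ on $\RR^+$ or $\RR^-$, or on both, and a centre $y_0$, we write
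$$\|S\|_r^2=\frac1{r^{n+1}}\int_{\{y\in B'(y_0,r),\ D\le\rho\le r\}}S^2\,\frac{dz}\rho .$$
We also set
$$X(y_0,r)=X(r)=\|S_\psi\|_r^2+\|S_U\|_r^2+\|S_w\|_r^2 .$$
We will show that $X(r)$ is bounded by a constant plus a small multiple of $X(576r)$.

We start with three remarks. We may assume that $D(y_0)\lesssim r$, since otherwise the regions of integration are empty.

First, let $m$ be the function of Lemma \ref{smooth} associated with $\kappa\rho$ in $\RR^+$ and with $s$ in $\RR^-$. By \eqref{growth}, \eqref{scomp} and Lemma \ref{smooth},
\begin{equation}\label{mass}
m\lesssim1,\qquad\|m^{1/2}\|_r\lesssim1 .
\end{equation}

Second, on either side of the graph there is a smooth cutoff $\zeta$ equal to $1$ on $\{y\in B'(y_0,2r),\ 2D\le\rho\le2r\}$, supported in $\{y\in B'(y_0,3r),\ D\le\rho\le3r\}$, and such that
\begin{equation}\label{cut}
\int\big(|\nabla\zeta|+\rho|\zeta_t|\big)\,dz\lesssim r^{n+1}.
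\end{equation}
One takes a product of functions of $y$, $\rho/r$ and $\rho/D$.

Third, on a ball $B$ of radius $\ell$, the energy inequality for $\nabla f$ gives
$$\int_B|\nabla f_t|^2\lesssim\int_{2B}\big(\ell^{-2}|\nabla^2f|^2+|\nabla\Theta f|^2\big).$$
We sum this over Whitney balls and use $f_t=\Delta f-\Theta f$. The layer $D\le\rho\le4D$ contributes $O(1)$, and so
\begin{equation}\label{cacc}
\|S_f\|_r^2\lesssim1+\frac1{r^{n+1}}\int\zeta\rho\,|\nabla^2f|^2\,dz+\big\|\rho|\Theta f|+\rho^2|\nabla\Theta f|\big\|_{3r}^2 .
\end{equation}

\begin{lemma}\label{below}
We have $\|S_U\|_r^2\le C+C\beta X(3r)$ and $\|S_h\|_r^2\le C_*+C\beta X(24r)$.
\end{lemma}

\begin{proof}
We work in $\RR^-$. Let $b=|\nabla U|^2$, so that $2|\nabla^2U|^2=\Theta b-2\nabla U\cdot\nabla\Theta U$. Multiply by $\zeta\rho$ and integrate by parts. By \eqref{dust}, \eqref{mass} and \eqref{cut},
$$2\int\zeta\rho\,|\nabla^2U|^2=\int\zeta b\,(\Delta\rho+\rho_t)+O(r^{n+1}).$$
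Here $\rho=\hat\psi-x_n$. By \eqref{good}, $b\le\beta^2$ and $\rho|\nabla b|+\rho^2|b_t|\lesssim\beta S_U$. So Lemma \ref{parts} bounds the integral on the right by
$$Cr^{n+1}+C\int\zeta\,(\beta S_U+\beta^2S_\psi)S_\psi\,\frac{dz}\rho\lesssim r^{n+1}\big(1+\beta X(3r)\big).$$
The first estimate now follows from \eqref{cacc}, \eqref{dust} and \eqref{mass}.

For the second, let $\wt U(y,\lambda)=U(y,P_\lambda\psi(y)-\lambda)$ and $\Phi=\wt U-\lambda\wt U_\lambda$. Then $|\Phi-h|\lesssim\lambda$ and, by the chain rule and \eqref{good},
$$|\Phi_\lambda|+\lambda|\Phi_t|\le\lambda|\wt U_{\lambda\lambda}|+\lambda|\wt U_t|+\lambda^2|\wt U_{\lambda t}|\lesssim S_U+\beta S_\psi .$$
Lemmas \ref{LP} and \ref{trace}, with \eqref{time}, give $\|S_h\|_r^2\le C_*+C\|S_U\|_{8r}^2+C\beta^2X(8r)$. It remains to insert the first estimate.
\end{proof}

Above the graph the gradient is not small. Instead we use an identity which has a favourable sign.

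\begin{lemma}\label{above}
We have $\|S_w\|_r^2\le C_*+C\beta^{1/2}X(72r)$.
\end{lemma}

\begin{proof}
Every smooth function $w$ satisfies
\begin{align*}
w|\nabla^2w|^2&=w(\Delta w)^2+\tfrac32|\nabla w|^2\Delta w+\dv\big(w\,\nabla^2w\,\nabla w-w\,\Delta w\,\nabla w-\tfrac12|\nabla w|^2\nabla w\big),\\
w_t|\nabla w|^2&=-2ww_t\Delta w+\dv(2ww_t\nabla w)-\partial_t\big(w|\nabla w|^2\big).
\end{align*}
Combining these with $\Delta w=w_t+\Theta w$, we get
$$w|\nabla^2w|^2+2w(\Delta w)^2=\big(\tfrac32|\nabla w|^2+3w\Delta w\big)\Theta w+\dv Y+\partial_tY^0 .$$
By \eqref{wcomp}, $|Y|\lesssim1$ and $|Y^0|\lesssim\rho$.

Multiply by $\zeta$ and integrate. The last two terms give $O(r^{n+1})$, by \eqref{cut}. We split $\Theta w=\Theta V^{\kappa\rho}-\Theta\hat h$. The first part also gives $O(r^{n+1})$, by \eqref{dust} and \eqref{mass}. For the second part, \eqref{chain} yields $|w\,\Delta w\,\Theta\hat h|\lesssim S_wS_h/\rho$. Also, Lemma \ref{parts} with $b=\zeta|\nabla w|^2$ yields
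$$\Big|\int\zeta|\nabla w|^2\,\Theta\hat h\Big|\lesssim r^{n+1}+\int\zeta\,(S_w+S_\psi)S_h\,\frac{dz}\rho .$$
Since $w\approx\rho$ and $\rho|\Theta w|+\rho^2|\nabla\Theta w|\lesssim m+S_h$, we conclude from \eqref{cacc} that
$$\|S_w\|_r^2\lesssim1+\|S_h\|_{3r}^2+\|S_h\|_{3r}X(3r)^{1/2}\lesssim1+\beta^{-1/2}\|S_h\|_{3r}^2+\beta^{1/2}X(3r).$$
Now apply Lemma \ref{below}.
\end{proof}

\begin{lemma}\label{newton}
We have $[\psi](y_0,r)\le C_*+C\|S_w\|_{2r}^2$.
\end{lemma}

\begin{proof}
By \eqref{wcomp}, there are structural constants $N$ and $c_1$ with the following property. If $\lambda\ge ND(y)$, then $w_n\ge2c_1$ at some point above $y$ with $\lambda/N\le\rho\le\lambda$. If in addition $w_n<c_1$ at the level $\rho=\lambda$, then, integrating $w_{nn}$ and using the Cauchy--Schwarz inequality,
$$\int_{\lambda/N}^\lambda S_w(y,\lambda')^2\,\frac{d\lambda'}{\lambda'}\gtrsim1 .$$
By Fubini's theorem, the indicator function $I$ of $\{w_n<c_1\}$ satisfies $\|I\|_{2r}^2\lesssim1+\|S_w\|_{2r}^2$.

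Let $\vartheta$ be smooth and bounded, with bounded derivative, and with $\vartheta(a)=1/a$ for $a\ge c_1$. The function $H=x_n-w\,\vartheta(w_n)$ satisfies
$$|H-\psi|\lesssim\rho,\qquad|H_n|+\rho|H_t|\lesssim S_w+I .$$
Put $\Phi(y,\lambda)=H(y,P_\lambda\psi(y)+\lambda)$. Since $|\partial_tP_\lambda\psi|\lesssim1/\lambda$, we get $|\Phi_\lambda|+\lambda|\Phi_t|\lesssim S_w+I$. Lemma \ref{trace} and \eqref{time} complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{regular}]
By Lemmas \ref{LP} and \ref{newton}, $\|S_\psi\|_r^2\le C_*+C\|S_w\|_{8r}^2$. Together with Lemmas \ref{below} and \ref{above}, this gives
$$X(y_0,r)\le C_*+C\beta^{1/2}X(y_0,576r).$$
Cover $B'(y_0,576r)$ by boundedly many balls of radius $r/2$ centred in it. The region $\rho\ge r/2$ contributes $O(1)$ to $X(y_0,576r)$. So, if $\tau$ (and hence $\beta$) is small enough,
$$X(y_0,r)\le C_*+\tfrac12\sup_{y\in B'(y_0,576r)}X(y,r/2).$$
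We iterate this inequality, starting from $|y_0|_p\le3$ and $r\le16$. All the regions involved stay in $\WW$. The iteration ends because $X(y,r)=0$ for $r<\ve$. Thus $X(y_0,r)\le2C_*$, and Lemma \ref{newton} concludes the proof.
\end{proof}

\section{The graph contains a big piece of the singular set}\label{sec-big}

The parameter $\tau$ is now fixed. We show that the stopping condition (B2) is rare. Put $f=2+U_n/\eta$. By \eqref{good}, $f$ is smooth and $1\le f\le2+\tau/\eta$ in $\overline{\Omega^-}\cap\WW$.

\begin{lemma}\label{log}
For $j$ large, $\int_{B'(0,1)}\log f(z_y)\,dy\le C_*$. The constant does not depend on $\eta$ or $\ve$.
\end{lemma}

\begin{proof}
All integrals $dz$ are taken over $\Omega^-$. Since $\psi$ is smooth, so is $\rho$, up to the graph. Let $\zeta$ be a fixed smooth function, equal to $1$ on $\{|y|_p\le1,\ |x_n|\le5L\}$ and supported in $\{|y|_p\le2,\ |x_n|\le6L\}$. Let $G=\log f\ge0$. By Lemma \ref{contact}(a), $f\le3$ on $\Omega^-\cap\supp\zeta$ outside a set of measure $o(1)$. By \eqref{scomp}, Lemma \ref{smooth} and Proposition \ref{setup}(ii),
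$$\int\zeta^2\rho\,|\Theta f|\,dz\lesssim\eta^{-1}|\nu|(B(0,M)\setminus F)=o(1).$$
Hence, for $j$ large,
\begin{equation}\label{easy}
\int_{\supp\zeta}G\,dz+\int\zeta^2\rho\,|\Theta f|\,dz\lesssim1 .
\end{equation}

Next we build a weight. Regard $a=|\nabla\rho|^{-2}\approx1$ as a function of $(y,\lambda)$. It is a smooth function of $\partial_\lambda P_\lambda\psi$ and $\nabla P_\lambda\psi$. For a large structural constant $N$, set
$$\wt a(y,\lambda)=\frac1{\log N}\int_{1/N}^1a(y,\xi\lambda)\,\frac{d\xi}\xi,\qquad S(y,\lambda)=S_\psi(y,\lambda)+\int_{1/N}^1S_\psi(y,\xi\lambda)\,\frac{d\xi}\xi .$$
Then $\wt a\approx1$ and $|\wt a-a|\lesssim S$. The derivatives of $\wt a$ of order $k=1,2$ are $O(S\lambda^{-k})$. Moreover, $\lambda\wt a_\lambda=(a(y,\lambda)-a(y,\lambda/N))/\log N$, so $\lambda|\wt a_\lambda|\le\wt a$ if $N$ is large. Put
$$Z=\tfrac12\,\wt a\,\rho^2,\qquad\omega=-Z_n=-\rho_n\rho\,\big(\wt a+\tfrac12\rho\,\wt a_\lambda\big).$$
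By \eqref{chain},
\begin{equation}\label{weight}
\omega\approx\rho,\qquad|\nabla\omega+a\rho_n\nabla\rho|+|Z_t|\lesssim S\lesssim1 .
\end{equation}
By Lemma \ref{LP} and Proposition \ref{regular},
\begin{equation}\label{carl}
\int_{\supp\zeta}S^2\,\frac{dz}\rho\le C_* .
\end{equation}

We have $|\nabla G|^2=\Theta f/f-\Delta G+G_t$. As $\omega$ vanishes on the graph,
\begin{equation}\label{logid}
\int\zeta^2\omega|\nabla G|^2=\int\zeta^2\omega\,\frac{\Theta f}f+\int\nabla(\zeta^2\omega)\cdot\nabla G-\int\zeta^2Z_nG_t .
\end{equation}
Let $J=\int\zeta(\zeta S+\rho)|\nabla G|\,dz$. For the second term on the right of \eqref{logid}, we use \eqref{weight} and the identity
$$a\rho_n\nabla\rho\cdot\nabla G=G_n+\sum_{i<n}a\rho_i\,(\rho_nG_i-\rho_iG_n).$$
By \eqref{jac} and \eqref{chain}, the sum over $i$ contributes $O(J)$. Therefore, by \eqref{easy},
$$\int\nabla(\zeta^2\omega)\cdot\nabla G=-\int\zeta^2G_n+O(J)=-\int(\zeta^2G)(z_y)\,dy+O(1+J).$$
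For the third term, note that $Z_n$ and $Z_t$ vanish on the graph. So
$$\int\zeta^2Z_nG_t=\int\zeta^2Z_tG_n+\int G\,\big((\zeta^2)_nZ_t-(\zeta^2)_tZ_n\big)=O(1+J).$$
The first term is $O(1)$, by \eqref{easy}. Altogether,
$$\int(\zeta^2G)(z_y)\,dy+\int\zeta^2\omega|\nabla G|^2\lesssim1+J .$$
By \eqref{carl}, $J\le C_*\big(\int\zeta^2\omega|\nabla G|^2\big)^{1/2}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
By exhaustion, it suffices to show that every Borel set $A_0\subset A$ of positive measure meets some regular graph in a set of positive measure. We use the above construction for $A_0$.

To each $y\in B'(0,1/2)$ assign a minimizer $z'=(y',x_n')\in\BB$ in \eqref{env}. By Lemma \ref{contact}(b), $y\in\overline{B'}(y',d(z'))\subset B'(0,1)$. If $z'$ satisfies (B1), then $d(z_y)\lesssim\ve$. Let $A_2$ and $A_3$ be the sets of those $y$ for which $z'$ satisfies (B2) and (B3), respectively.

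Suppose that $z'$ satisfies (B2). For $y''\in B'(y',\theta D(y'))$ we have $|z_{y''}-z'|_p\lesssim\theta D(y')$. By Lemma \ref{smooth}, $U_n(z_{y''})\ge\tau-C\theta\ge\tau/2$, provided the constant $c$ in $\theta=c\tau$ was chosen small enough. The $5r$ covering lemma and Lemma \ref{log} give
$$|A_2|\lesssim\theta^{-n-1}\big|\{y\in B'(0,1):f(z_y)\ge\tau/(2\eta)\}\big|\le\frac{C_*}{\log(\tau/(2\eta))}.$$
We fix $\eta$ so that $|A_2|\le\frac14|B'(0,1/2)|$.

If $z'$ satisfies (B3), then $B(z',s(z'))$ misses $F$ and projects into $B'(y',d(z'))$. The covering lemma and Lemma \ref{contact}(c) give
$$|A_3|\lesssim\frac1{\eta'}\,|\nu|(B(0,M)\setminus F)=o(1).$$
So we can fix $j$ such that, for every $\ve<1/j$,
$$\big|\{y\in B'(0,1/2):d(z_y)\le C\ve\}\big|\ge\tfrac12|B'(0,1/2)| .$$

Let $\ve\to0$ along a sequence for which $\psi$ converges locally uniformly to a Lipschitz function $\psi_*$. The compact set
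$$Y=\{y\in\overline{B'}(0,1/2):(y,\psi_*(y))\in F\}$$
contains the upper limit of the preceding sets, so $|Y|>0$. By Fatou's lemma, $\psi_*$ satisfies the estimate of Proposition \ref{regular}. Multiply $\psi_*$ by a smooth function equal to $1$ on $B'(0,2/3)$ and supported in $B'(0,1)$. By Lemma \ref{LP}, the graph $\Gamma$ of the product is regular.

Finally, for small $r$ the set $Y$ contains at least $c|Y|r^{-n-1}$ points at mutual distances $\ge2r$. By Proposition \ref{setup}(iii), the $r$-neighbourhood of the part of $\Gamma$ above $Y$ has $|\nu|$ measure at least $c|Y|$. Letting $r\to0$, we get $|\nu|(F\cap\Gamma)>0$. Regular graphs are preserved by translations and dilations, so the proof is complete.
\end{proof}

\section{Removable sets and capacities}\label{sec-rem}

We use the following facts from \cite{MPT}.
\begin{itemize}
\item[(F1)] If $\nabla u\in L^\infty$ and $\partial_t^{1/2}u\in BMO$ in $\R^{n+1}$, then $u$ is Lipschitz (see \cite[Section 3]{MPT} and the references there).
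\item[(F2)] We have $\wt\gamma_{\Theta,+}\lesssim\gamma_\Theta$, and $\wt\gamma_{\Theta,+}(E)>0$ whenever $E$ meets a regular graph in positive measure \cite[Theorem 5.5 and Example 5.6]{MPT}. This rests on the $L^2$ estimates of Hofmann \cite{Ho}.
\item[(F3)] Let $\nu$ be a distribution supported on a compact set $E$ with $\HH(E)<\infty$. Suppose that $|\langle\nu,\varphi\rangle|\lesssim r^{n+1}$ whenever $\varphi$ is supported in a ball of radius $r$ and $r|\nabla\varphi|+r^2|\Delta\varphi|+r^2|\varphi_t|\le1$. Then $\nu=f\,\HH|_E$ with $f$ bounded \cite[Lemma 6.2]{MPT}.
\item[(F4)] If $\mu\ne0$ is a positive measure on $E$ with $\mu(B(z,r))\lesssim r^{n+1}$ and $\nabla W*\mu\in L^\infty$, then $\gamma_\Theta(E)>0$ \cite[Lemma 4.1]{MPT}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
By (F1), (e) implies $\gamma_\Theta(E)=0$, that is, (a). By (F2), (a) implies (d) and (d) implies (b).

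Assume (b), and let $u$ be as in (e). Put $\nu=\Theta u$ and $\sigma=\HH|_E$. For $\chi\in C_c^\infty(\Omega)$ and any constant $c$,
$$\langle\chi\nu,\varphi\rangle=\int(u-c)\,(\Delta+\partial_t)(\chi\varphi)\,dz .$$
Since $u$ is Lipschitz, $\chi\nu$ satisfies the hypothesis of (F3). Hence $\nu=f\sigma$ with $f$ locally bounded in $\Omega$.

At $|\nu|$-almost every point $z$, the upper density of $\sigma$ is finite, $z$ is a Lebesgue point of $f$, $f(z)\ne0$, and no tangent measure is stratified. If $u_{z,r_j}\to v$ at such a point, then $\Theta v/f(z)$ is a tangent measure of $E$ at $z$. So $v$ is not stratified. By Theorem \ref{structure}, $\nu$ is concentrated on countably many regular graphs. These are $\sigma$-null by (b). Thus $\nu=0$, and (e) holds.

Finally, the reflection $t\mapsto-t$ preserves both the hypothesis of the theorem and property (b), and it exchanges (a) and (c).
\end{proof}

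\begin{proof}[Proof of Corollary \ref{denjoy}]
Let $E$ be contained in a Lipschitz graph $\Gamma$. The measure $\HH|_\Gamma$ is comparable to the image of $dy$, so it is Ahlfors regular. At almost every point of $E$, the tangent measures of $E$ and $\Gamma$ coincide. They are non-zero and supported on Lipschitz graphs. The support of a non-zero stratified measure contains a hyperplane $\{t=t_0\}$, and no Lipschitz graph does. So $E$ is non-stratified.
\end{proof}

\begin{example}
Every compact subset of the graph $x_n=\sum_{k\ge0}2^{-k}\cos(4^kt)$ is removable, although this graph disconnects the space. Indeed, the Weierstrass function is H\"older continuous of order $1/2$ and oscillates by at least $c|I|^{1/2}$ on every short interval $I$. So no blow-up of its graph is a hyperplane parallel to the $t$ axis. A regular graph has such a tangent hyperplane almost everywhere \cite{Or}. Hence our graph is purely unrectifiable.
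\end{example}

\section{The existence of purely unrectifiable sets that are not removable}\label{sec-ex}

In this section we prove Theorem \ref{sharp}.

The first set comes from the product measures of \cite{HJ}. Let $\mathcal C\subset[0,1]$ be the middle-half Cantor set, let $m$ be its natural probability measure, and put $E_1=[0,1]^n\times\mathcal C$. This set is Ahlfors regular of dimension $n+1$, so it satisfies (H1). It is purely unrectifiable because $\mathcal C$ has length zero. If $0\le\varphi\in C_c^\infty((0,1)^n)$ is non-zero and $\mu=\varphi\,dx\otimes m$, then $|\nabla W*\mu|\le\|\nabla\varphi\|_\infty$. By (F4), $E_1$ is not removable.

The second set is a Cantor set. Its construction exploits the failure of antisymmetry of $K=\nabla W$. A measure can exert a non-zero mean force on itself, and we use this force to keep the accumulated gradient bounded. Recall from \cite[Lemma 5.4]{MPT} that
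\begin{equation}\label{CZ}
|K(z)|\lesssim|z|_p^{-n-1},\qquad|K(z)-K(z')|\lesssim\frac{|z-z'|_p}{|z|_p^{n+2}}\quad\text{if }|z-z'|_p\le|z|_p/2 .
\end{equation}

Let $G\subset B(0,1/2)$ be the union of two balls, such that $t$ and $x_1$ are larger at each point of the second than at each point of the first. Since $K$ is odd in $x$, the integral of $K(z-z')$ over the product of either ball with itself vanishes. The remaining contribution has negative first component. So the mean $b$ of $K(z-z')$ over $G\times G$ is non-zero.

Let $\xi_1,\dots,\xi_N$ be the points in $G$ of a fine lattice $(\ell\mathbb Z)^n\times\ell^2\mathbb Z$. Their mutual distances are $\gtrsim N^{-1/(n+2)}$. In this section $i$ is an ordinary index. Put
$$a_i=\frac1N\sum_{l\ne i}K(\xi_i-\xi_l),\qquad b_N=\frac1N\sum_ia_i .$$
By \eqref{CZ}, $|a_i|\lesssim1$ uniformly in $N$, and $b_N\to b$ as $N\to\infty$. Also $N^{-1}\sum_{l\ne i}|\xi_i-\xi_l|_p^{-n-2}\lesssim\log N$.

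We construct $N^k$ closed balls $Q=\overline B(z_Q,r_Q)$ of generation $k$, each with a vector $q_Q\in\R^n$ such that $|q_Q|<1$. For a small $\epsilon>0$, the radii are determined by
\begin{equation}\label{dens}
\theta_Q:=N^{-k}r_Q^{-n-1}=\epsilon\,(1-|q_Q|).
\end{equation}
In generation $0$ we take $z_Q=0$ and $q_Q=0$. Given $Q$ of generation $k$, choose an orthogonal map $O_Q$ of the space variables with $q_Q\cdot O_Qb_N=-|q_Q||b_N|$. The children $Q_1,\dots,Q_N$ of $Q$ are centred at the points $z_Q+\delta_{r_Q}O_Q\xi_i$. Once all the centres of generation $k+1$ have been placed, we set
$$q_{Q'}=N^{-k-1}\sum_{Q''\ne Q'}K(z_{Q'}-z_{Q''}),$$
where the sum runs over that generation. The radii are then given by \eqref{dens}.

\begin{lemma}\label{steer}
If $N$ is large and $\epsilon$ is small, then for every $Q$ and every child $Q_i$,
$$|q_{Q_i}-q_Q-\theta_QO_Qa_i|\le\tfrac14|b_N|\,\theta_Q,\qquad\tfrac12\theta_Q\le\theta_{Q_i}\le2\theta_Q .$$
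In particular, the construction never stops.
\end{lemma}

\begin{proof}
Assume the assertion for the earlier generations, and let $Q$ have generation $k$. So far the ratio of the radii of a child and its parent is at most $\varrho=(2/N)^{1/(n+1)}$. This is much smaller than $N^{-1/(n+2)}$. Hence the children lie in their parent and are far apart compared with their radii.

The siblings of $Q_i$ contribute exactly $\theta_QO_Qa_i$ to $q_{Q_i}$. The rest of $q_{Q_i}-q_Q$ comes from replacing the centres of generation $k$ by the centres of their children. Consider the balls whose last common ancestor with $Q$ is a given ball $R$ of generation $g<k$. Their radii, and that of $Q$, are at most $\varrho^{k-g}r_R$. By \eqref{CZ}, their total contribution is at most
$$C\theta_R\,\varrho^{k-g}\log N\le C\theta_Q\,(2\varrho)^{k-g}\log N .$$
The sum over $g$ is $O(\theta_Q\,\varrho\log N)$, which proves the first estimate for $N$ large. It follows that $|q_{Q_i}-q_Q|\le C\epsilon(1-|q_Q|)$, and this gives the second estimate for $\epsilon$ small.
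\end{proof}

Fix $N$. Let $E_2$ be the intersection over $k$ of the unions of the balls of generation $k$. Let $\mu$ be the probability measure on $E_2$ which gives mass $N^{-k}$ to each such ball.

\emph{The set $E_2$ has finite measure.} Put $Y_Q=(1-|q_Q|)^{-1}$. If $|q_Q|<1/2$, then $Y_{Q_i}\le4$. If $|q_Q|\ge1/2$, let $\beta_i=(|q_{Q_i}|-|q_Q|)\,Y_Q=O(\epsilon)$. By Lemma \ref{steer} and the choice of $O_Q$, the mean of the $\beta_i$ is at most $-\frac34|b_N|\epsilon+C\epsilon^2$. Since $Y_{Q_i}=Y_Q/(1-\beta_i)$, for $\epsilon$ small we get, in both cases,
$$\frac1N\sum_iY_{Q_i}\le\big(1-\tfrac12|b_N|\epsilon\big)Y_Q+4 .$$
Hence the mean of $Y_Q$ over generation $k$ is bounded in $k$. By \eqref{dens}, this mean equals $\epsilon\sum_Qr_Q^{n+1}$. Therefore $\HH(E_2)<\infty$.

\emph{The set $E_2$ is not removable.} Here the constants may depend on $N$. If a ball $B$ of radius $r$ has positive measure, let $Q$ be the smallest ball of the construction that contains $E_2\cap B$. Then $B$ meets two children of $Q$, so $r\gtrsim r_Q$ and $\mu(B)\le\theta_Qr_Q^{n+1}\lesssim r^{n+1}$. In particular $\HH(E_2)>0$.

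Now let $z\notin E_2$. If $z$ lies outside the double of the initial ball, then $|K*\mu(z)|\lesssim1$. Otherwise, let $Q$ be the ball of largest generation with $z\in2Q$. Then $\dist(z,E_2\cap Q)\gtrsim r_Q$, so $|K*(\mu|_Q)(z)|\lesssim1$. The computation in Lemma \ref{steer} shows that $|K*(\mu|_{E_2\setminus Q})(z)-q_Q|\lesssim1$. Since $|q_Q|<1$, we conclude that $K*\mu\in L^\infty$. By (F4), $E_2$ is not removable.

\emph{The set $E_2$ is purely unrectifiable and satisfies {\rm(H2)}.} For every $z\in E_2$ and every small $r$, there is a ball $Q\ni z$ of the construction with $r_Q\approx r$ and $\dist(Q,E_2\setminus Q)\ge r_Q$. Hence every Hausdorff limit of dilates of $E_2$ is totally disconnected. No such limit contains a hyperplane, so (H2) holds at every point. If $E_2$ met a Lipschitz graph in positive measure, then a limit taken at a density point would contain an entire Lipschitz graph, which is impossible. This completes the proof of Theorem \ref{sharp}. \qed

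\medskip

At $\mu$-almost every point the upper density of $\mu$ is positive, so $W*\mu$ has a blow-up that is not stratified. Thus Theorem \ref{structure} becomes false if $A$ is replaced by the set of points at which \emph{some} blow-up is not stratified.

\end{document}
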